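# Exact scaling of non-equilibrium Goldstone dynamics from holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng, Chen, Li, Huang and Liu found numerically that a Goldstone mode of momentum $k$ produces a prethermalization plateau below $T_c$ in the soft-wall AdS/QCD model, and that the condensate is a function of $k^2t$. We determine this function in closed form and prove the result at the level of the nonlinear bulk equations, with an $O(k^2)$ error that is uniform in time. The formula accounts for their fitted exponents and proves their conjecture that the relaxation time diverges as $k\to0$. We then restore the spatial dependence and all mode mixing in the scalar sector, and prove that smooth long-wavelength solutions follow the harmonic map heat flow into $S^3$. The plateau is a chirally rotated equilibrium state, so the scaling does not require a non-thermal fixed point.

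**Keywords:** Gauge/gravity duality, Prethermalization, Goldstone modes, Scaling functions

## 1 Introduction

A many-body system driven far from equilibrium often loses memory of its initial state in stages. Some observables become stationary long before the system is thermal, which is known as prethermalization [1]. The subsequent evolution may be self-similar, and this is commonly attributed to a non-thermal fixed point [2]. Holography turns both questions into initial value problems on a black brane, which are usually solved numerically [3].

In the soft-wall model [4], a prethermal stage was first seen near the critical temperature [5]. Zheng et al. [6] added a Goldstone mode, neglected mode mixing, and found a second plateau well below $T_c$. They observed the collapse $\sigma(t,k)\propto f(k^2t)$ and fitted the relaxation by $(k^2t)^{0.14}$ and, at fixed time, by $k^{1/4}$. They conjectured that the relaxation time diverges as $k\to0$ and that a non-thermal fixed point is responsible. The function $f$ and the effect of mode mixing were left open.

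The closest analytic results concern other regimes. Tang, Jiang and Li [7] projected the homogeneous one-component bulk equation onto a Ginzburg–Landau equation near critical and spinodal points; see also [8]. Donos et al. [9] showed in linear response that a broken global symmetry of the bulk gives a diffusive mode, and expressed its diffusion constant through horizon data. The constant $D$ below is theirs. The linear theory of a gauged symmetry was treated in [10].

Here we solve the nonlinear quench problem, with no assumption that the Goldstone field is small compared with the order parameter. After the microscopic transient, the result for the equations of [6] is

$$
\frac{\sigma(t,k)}{\sigma_{\rm eq}}=\left[1+\frac{\pi_{\rm ini}^2}{\sigma_{\rm ini}^2}\,e^{-2Dk^2t}\right]^{-1/2}+O(k^2). \tag{1.1}
$$

The proofs adapt the red-shift estimate [11], the ground-state factorization of [12], the use of rotational currents in [13], and relative energy estimates of the type in [14]. A related limit from damped wave maps to the heat flow was proved in [15]. In our problem the only dissipation is the flux through the horizon.

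Section 2 sets up the evolution problem. Section 3 derives the plateau, the scaling function and the effect of mode mixing, and then adds the axial gauge field in a gradient expansion. Section 4 discusses the interpretation and the limits of the results.

## 2 Model setup

### 2.1 The soft-wall model

We use the probe model of [6] in the chiral limit:

$$
ds^2=\frac{-f\,dt^2-2\,dt\,dz+d\vec x^{\,2}}{z^2},\qquad f=1-\frac{z^4}{z_h^4},\qquad T=\frac1{\pi z_h},\qquad \Phi=\mu_g^2z^2 .
$$

The scalar $X=\frac12(\chi+i\pi^a\tau^a)$ has potential $-(3+\mu_c^2z^2)|X|^2+\lambda|X|^4$, with $\mu_g=440$ MeV, $\mu_c=1450$ MeV and $\lambda=80$. The gauge fields are set to zero until section 3.3. The evolution equation for the axial field in [6] preserves this choice.

In the proofs we put $z_h=1$ and write $b=\mu_g^2z_h^2$, $c=\mu_c^2z_h^2$. The rescaled field $u=z^{-3/2}e^{-\Phi/2}(\chi,\vec\pi)$ obeys

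$$
2u_{tz}=(fu_z)_z+\nabla_x^2u-Vu-g|u|^2u, \tag{2.1}
$$

where

$$
V=\frac{3}{4z^2}+U,\qquad U=\tfrac94z^2+2b(1+z^4)+b^2z^2f-c,\qquad g=\tfrac\lambda2 ze^{\Phi}.
$$

Define $\Sigma(v)=\lim_{z\to0}z^{-3/2}v$. The condensate is $\sigma=\zeta\,\Sigma(u_1)$, with $\zeta=\sqrt3/2\pi$.

For $T<T_c$ let $\rho=z^{-3/2}e^{-\Phi/2}\chi_{\rm eq}$ be the positive static solution. It is regular at the horizon and comparable to $z^{3/2}$. Set $\rho_h=\rho(z_h)$ and

$$
D=\frac1{\rho_h^2}\int_0^{z_h}\rho^2\,dz . \tag{2.2}
$$

The radial energy is $E[u]=\int_0^1(\frac12f|u_z|^2+\frac12V|u|^2+\frac14g|u|^4)\,dz$. Integrating by parts with the static equation gives

$$
E[\rho m]-E[\rho]=\int_0^1\Big[\tfrac12f\rho^2|m_z|^2+\tfrac14g\rho^4(|m|^2-1)^2\Big]dz . \tag{2.3}
$$

Thus the minimizers are $\rho n$ with $n\in S^3$, and the positive static solution is unique.

### 2.2 The single-mode equations as an exact reduction

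Equations (2.41) and (2.42) of [6] become, for a two-component field,

$$
2u_{tz}=(fu_z)_z-Vu-g|u|^2u-k^2Pu,\qquad P={\rm diag}(0,1). \tag{2.4}
$$

They were introduced as an approximation. They follow exactly from (2.1) for the helical wave $\vec\pi=\pi(t,z)(\cos kx,\sin kx,0)$, because $|u|$ is then independent of $x$. Such waves are familiar from classical chiral dynamics [16].

The initial data of [6] are $\chi=\sigma_{\rm ini}z^3$ and $\pi=\pi_{\rm ini}z^3$. We write

$$
(\sigma_{\rm ini},\pi_{\rm ini})=a(\cos\theta_0,\sin\theta_0),\qquad a>0,\quad |\theta_0|<\pi/2 .
$$

Let $r(t,z)$ be the one-component solution with $r(0,z)=az^{3/2}e^{-\Phi/2}$, and let $\sigma_0(t)=\zeta\Sigma(r)$. This is the quench without Goldstone modes.

### 2.3 Evolution scheme and linear estimates

Let $\mathcal H=\{v\in H^1(0,1):v(0)=0\}$ with norm $\|v\|=\|v_z\|_{L^2}$. Write $IG=\int_0^zG$ and $H_*=-\partial_zf\partial_z+3/(4z^2)$. Then (2.4) reads

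$$
u_t=Lu+N_k(u),\qquad L=-\tfrac12IH_*,\qquad N_k(u)=-\tfrac12I\big(Uu+g|u|^2u+k^2Pu\big).
$$

The domain of $L$ is $\{v\in\mathcal H:H_*v\in L^2\}$. The map $N_k$ is smooth and compact on $\mathcal H$. Constants $C$ and $\gamma>0$ never depend on $k$ or $t$.

**Lemma 1.**

1. $L$ generates a semigroup with $\|e^{tL}\|\le\sqrt2\,e^{-t/8}$.
2. Let $v_t=Lv+F$, with $v$ and $F$ smooth in $t$. If $\|v\|,\|F\|,\|v_t(0)\|\le\delta$ and $\|F_t\|\le C(\|v_t\|_{L^2}+\delta)$, then $\|v_t\|\le C\delta$.
3. For smooth solutions of $v_t=Lv+F$,
$$
|\Sigma(v)|\le C\Big(\|v_{tt}\|+\|F_t\|+\int_0^1z^{-1/2}|F_z|\,dz\Big).
$$

*Proof.* Let $\varphi_0\sim z^{3/2}$ and $\varphi_1$ solve $H_*\varphi=0$, with $\varphi_1$ regular at the horizon. They are independent because $H_*>0$, so we can normalize $\varphi_1\sim\frac12z^{-1/2}$ at $z=0$. The solution of $H_*v=G\in L^2$ is

$$
v=\varphi_0\int_z^1\varphi_1G+\varphi_1\int_0^z\varphi_0G. \tag{2.5}
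$$

Near $z=0$ it satisfies $|v_z|\le C|z\ln z|^{1/2}\|G\|_{L^2}$. Near $z=1$ we have $fv_z^2\to0$, and $v_z\in L^2$ by Hardy's inequality. Hence $L^{-1}$ is bounded, and the integrations by parts below are justified.

Multiplying $2v_{tz}=-H_*v$ by $(1+z)v_z$ gives

$$
\frac d{dt}\int(1+z)v_z^2=-\frac12\int\big[f+4z^3(1+z)\big]v_z^2-\frac34v(1)^2+\frac38\int\Big(\frac{1+z}{z^2}\Big)'v^2\le-\frac14\int(1+z)v_z^2 .
$$

Part 1 follows from the Lumer–Phillips theorem.

For part 2, Duhamel's formula gives $\sup\|v_t\|\le C(\delta+\sup\|v_t\|_{L^2})$. The embedding $\mathcal H\subset L^2$ is compact and $L^{-1}$ is injective, so Ehrling's inequality gives $\|w\|_{L^2}\le\epsilon\|w\|+C_\epsilon\|L^{-1}w\|$. Apply this to $w=v_t$, for which $L^{-1}w=v+L^{-1}F$, and take $\epsilon$ small.

For part 3, eq. (2.5) gives $\Sigma(v)=\int\varphi_1H_*v=-2\int\varphi_1(v_t-F)_z$. The bound following (2.5) gives $\int z^{-1/2}|v_{tz}|\le C\|Lv_t\|=C\|v_{tt}-F_t\|$. ∎

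Both $L$ and $N_k$ preserve $z^{3/2}C^\infty[0,1]$. Our initial data therefore satisfy the compatibility conditions of every order, and the solutions are smooth in $t$.

Linearizing the $k=0$ equation about $(\rho,0)$ gives $\mathcal L=L_\parallel\oplus L_\perp$, where

$$
L_{\parallel,\perp}=-\tfrac12IH_{\parallel,\perp},\qquad H_\perp=H_*+U+g\rho^2,\qquad H_\parallel=H_\perp+2g\rho^2 .
$$

The functional $\ell(v)=2\rho_h^{-2}\int\rho v_z\,dz$ satisfies $\ell(\rho)=1$ and $\ell(L_\perp v)=0$.

**Lemma 2.** The semigroup $e^{t\mathcal L}$ is bounded, and it decays exponentially on the subspace $\ell(v_2)=0$.

*Proof.* A compact perturbation does not change the essential growth bound of a semigroup [17]. By Lemma 1 it is therefore enough to examine eigenvalues $s$ with ${\rm Re}\,s\ge0$.

We have $\int vH_\perp v=\int f\rho^2[(v/\rho)_z]^2$. Hence $H_\perp\ge0$ with kernel spanned by $\rho$, and $H_\parallel>0$. For either operator, $2s\psi_z=-H\psi$ implies

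$$
{\rm Re}\,s\int\bar\psi H\psi=-|s|^2|\psi(1)|^2 .
$$

If $s\ne0$, this forces $\psi(1)=0$. The Frobenius exponents at the horizon are $0$ and $-s/2$, so no nonzero solution vanishes there. The only remaining eigenvector is $(0,\rho)$, at $s=0$. It has no Jordan partner, since applying $\ell$ to $L_\perp v=\rho$ would give $0=1$. ∎

## 3 Non-equilibrium dynamics and analytic results

### 3.1 Prethermalization

At $k=0$ the solution of (2.4) is exactly $r\,(\cos\theta_0,\sin\theta_0)$, so we first determine the fate of $r$. Call $a$ *admissible* if $r(t)\to\rho$ in $\mathcal H$, that is, if the quench without Goldstone modes thermalizes.

**Proposition 1.** Let $T_1\le T<T_c$, where $T_1=\frac2\pi\sqrt{(\mu_c^2-2\mu_g^2)/63}\approx105$ MeV. For every $a$, the solution $r$ converges to $\rho$, $-\rho$ or $0$. The amplitude is admissible if

$$
\tfrac\lambda4a^2z_h^6I_3<cI_1+9I_2-6I_0,\qquad I_j=\int_0^1y^je^{-by}dy . \tag{3.1}
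$$

At $T=120$, $140$ and $160$ MeV, this condition holds up to $a\approx0.04$, $0.04$ and $0.018\ {\rm GeV}^3$ respectively. The benchmark of [6] is $a=\sqrt2\times10^{-3}\ {\rm GeV}^3$.

*Proof.* **Compactness.** Multiplying the equation by $r_t$ gives $\dot E=-r_t(t,1)^2$. The potential part of $E$ is bounded below, so $\int fr_z^2$ stays bounded. Since $r^2\le\int fr_z^2\cdot\int_0^zf^{-1}$, the solution is bounded in $L^6$, and $N_0(r)$ is bounded in $\mathcal H$. By Duhamel's formula and Lemma 1, $r$ is global and bounded. Its orbit is precompact because $N_0$ is compact.

**Limit orbits are static.** Let $\tilde r(t)$, $t\in\mathbb R$, be an orbit in the $\omega$-limit set. Its horizon value is constant, because

$$
|r(t+s,1)-r(t,1)|^2\le s\,[E(t)-E(t+s)]\to0 .
$$

The difference $v=\tilde r(t+s)-\tilde r(t)$ is bounded in $\mathcal H$ and vanishes at $z=1$. It solves $2v_{tz}-(fv_z)_z=-Gv$, with $G$ bounded for $z\ge\epsilon$.

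Along the rays $\dot z=-f/2$, the quantity $p=fv_z$ obeys $dp/dz=Gv$. These rays preserve the measure $dz/f$ and approach the horizon as $t\to-\infty$. On a compact bundle of rays, $\int p^2dz/f=\int fv_z^2\,dz$ therefore tends to zero in the far past. Hence $p=-\int_z^1Gv\,dz'$ along almost every ray.

Put $M(z)=\sup_{t,\,z'\ge z}|v(t,z')|$. Since $f\ge1-z$, we get $|v_z|\le C_\epsilon M$ and then $M(z)\le C_\epsilon\int_z^1M$. Gronwall's inequality gives $v=0$.

**Classification.** The operator $-\partial_z(1-z^2)\partial_z+3/(4z^2)$ acts triangularly on the powers $z^q$, $q=\frac32,\frac72,\dots$, whose span is dense in $L^2$. Its eigenvalues are $q(q+1)=\frac{15}4,\frac{63}4,\dots$, and its ground state is $z^{3/2}$. For $T\ge T_1$ we have $U\ge2b-c\ge-\frac{63}4$, and always $f\ge1-z^2$. Therefore

$$
\int(fv_z^2+Vv^2)\ge0\qquad\text{whenever}\quad\int z^{3/2}v=0. \tag{3.2}
$$

If a static solution changed sign, this form would equal $-\int gr_\pm^4<0$ on its positive and negative parts $r_\pm$. It would then be negative on a two-dimensional space, contradicting (3.2). A nonzero nonnegative static solution is comparable to $z^{3/2}$ by ODE uniqueness, and equals $\rho$ by (2.3). So the static solutions are $0$ and $\pm\rho$, and the connected $\omega$-limit set is one of them.

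Finally, (3.1) says that $E[r(0)]<0$. This excludes the limit $0$. By (3.2) it also prevents $\int z^{3/2}r$ from changing sign, which excludes $-\rho$. ∎

For admissible $a$ at any $T<T_c$, Lemma 2 gives $\|r-\rho\|\le Ce^{-\gamma t}$. Repeated use of Lemma 1(2) bounds every time derivative of $r$, and by interpolation these also decay exponentially. Lemma 1(3) then gives

$$
\sigma_0(t)=\sigma_{\rm eq}+O(e^{-\gamma t}). \tag{3.3}
$$

### 3.2 Universal scaling at non-critical temperature

#### 3.2.1 The scaling function

**Theorem 1.** Let $0<T<T_c$, let $a$ be admissible, and define $\Theta(t)\in(-\frac\pi2,\frac\pi2)$ by

$$
\tan\Theta=e^{-Dk^2t}\tan\theta_0 .
$$

For all sufficiently small $k$ the solution of (2.4) is global, and for every $t\ge0$

$$
\|u-r\,(\cos\Theta,\sin\Theta)\|+|\sigma(t,k)-\sigma_0(t)\cos\Theta|\le Ck^2 . \tag{3.4}
$$

*Proof.* Fix a large $t_0$, independent of $k$. On $[0,t_0]$ Gronwall's inequality gives $u=r(\cos\theta_0,\sin\theta_0)+O(k^2)$.

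For $t\ge t_0$ define $\theta$ by $\tan\theta=\ell(u_2)/\ell(u_1)$. Let $R=e^{\theta J}$ be the rotation through $\theta$, and write $u=R(re_1+v)$. Then $\ell(v_2)=0$, $v(t_0)=O(k^2)$, and

$$
v_t=\mathcal Lv+B-\dot\theta J(re_1+v)-\tfrac12k^2IR^{-1}PR(re_1+v), \tag{3.5}
$$

where $\|B\|\le C(\|r-\rho\|+\|v\|)\|v\|$ as long as $v$ is small.

Apply $\ell$ to the second component. Since $(R^{-1}PRe_1)_2=\sin\theta\cos\theta$ and $\frac12\ell(I\rho)=D$,

$$
\dot\theta=-Dk^2\sin\theta\cos\theta+O\big((\|r-\rho\|+\|v\|)(k^2+\|v\|)\big). \tag{3.6}
$$

The total forcing in (3.5) lies in the decaying subspace of Lemma 2. Thus $M=\sup_{[t_0,t]}\|v\|$ obeys

$$
M\le Ck^2+C(e^{-\gamma t_0}+M)M,
$$

where the second constant does not depend on $t_0$. For large $t_0$ and small $k$, continuity gives $M\le Ck^2$ at all times.

While $\tan\theta$ remains bounded, (3.6) becomes

$$
\frac d{dt}\tan\theta=-Dk^2\tan\theta+O(k^2e^{-\gamma t}+k^4).
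$$

Integrating gives $|\tan\theta-\tan\Theta|\le Ck^2$, which keeps $\tan\theta$ bounded. This proves the bulk estimate.

For the condensate let $n=(\cos\Theta,\sin\Theta)$ and $d=u-rn$. Then

$$
d_t=Ld+F,\qquad F=N_k(u)-N_0(rn)-r\dot n=O(k^2).
$$

All time derivatives of $n$ are $O(k^2)$, and so are $d_t(0)$ and $d_{tt}(0)$. Also $F_t=N_k'(u)d_t+O(k^2)$, with $\|N_k'(u)w\|\le C\|w\|_{L^2}$. Lemma 1(2) gives $d_t=O(k^2)$. Then $F_{tt}=N_k'(u)d_{tt}+O(k^2)$, and the same lemma gives $d_{tt}=O(k^2)$. Finally $\int z^{-1/2}|F_z|=O(k^2)$ because $Lr$ is bounded, so Lemma 1(3) gives $\Sigma(d)=O(k^2)$. ∎

Equations (3.3) and (3.4) give (1.1). We now compare it with the observations of [6].

**Plateau height.** For $\gamma^{-1}\ll t\ll(Dk^2)^{-1}$,

$$
\frac{\sigma}{\sigma_{\rm eq}}\simeq\frac{\sigma_{\rm ini}}{\sqrt{\sigma_{\rm ini}^2+\pi_{\rm ini}^2}} .
$$

This depends on the initial ratio, but not on the amplitude or the temperature. All three properties were observed in [6].

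**Duration.** After the transient, $\sigma/\sigma_{\rm eq}$ reaches a level $q\in(\cos\theta_0,1)$ at

$$
t_q=\frac1{Dk^2}\ln\frac{q\,|\tan\theta_0|}{\sqrt{1-q^2}}+O(1).
$$

This proves the conjectured divergence and fixes its coefficient.

**Apparent power laws.** Put $s=2Dk^2t$ and $\kappa=\tan^2\theta_0$. The logarithmic slope of the scaling function is

$$
\frac{d\ln\cos\Theta}{d\ln s}=\frac{\kappa s}{2(e^s+\kappa)} .
$$

It is largest where $(s-1)e^s=\kappa$, and its value there is $\frac12W(\kappa/e)$, with $W$ the Lambert function. A log-log plot looks straight around this inflection point.

The text of [6] does not specify the ratio used in its two fits. For its benchmark $\kappa=1$, the maximal slopes are

$$
\tfrac12W(1/e)\approx0.139\quad\text{in }k^2t,\qquad W(1/e)\approx0.278\quad\text{in }k .
$$

The first reproduces the fitted $0.14$. The second is an upper bound for a fit over a finite window, consistent with the reported value near $1/4$. Both are independent of temperature. They vary with $\kappa$, so they are not critical exponents.

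#### 3.2.2 Mode mixing

We return to (2.1), with four components and general slowly varying data

$$
(\chi,\vec\pi)\big|_{t=0}=z^3a(y)\,n_0(y),\qquad y=k\vec x\in\mathbb T^3,\quad |n_0|=1 .
$$

Here $a$ and $n_0$ are smooth. In this subsection $\nabla$ and $\Delta$ act on $y$, the average over $y$ is $\langle\cdot\rangle$, and $\tau=Dk^2t$.

**Theorem 2.** Let $0<T<T_c$ and let every $a(y)$ be admissible. Let $n$ be a smooth solution on $[0,\tau_*]$ of the harmonic map heat flow

$$
n_\tau=\Delta n+|\nabla n|^2n,\qquad n(0)=n_0 . \tag{3.7}
$$

There is a constant $K$ such that, for small $k$, the bulk solution is smooth up to $t_1=K\ln(1/k)$. For $t_1\le t\le\tau_*/(Dk^2)$, as long as it remains smooth,

$$
\big\langle\|u-\rho n\|^2\big\rangle\le Ck,\qquad \frac{\bar\sigma(t,k)}{\sigma_{\rm eq}}=\langle n_1\rangle(Dk^2t)+O(k^{1/2}). \tag{3.8}
$$

Here $\bar\sigma$ is the condensate averaged over space and over a fixed smooth time window lying in this interval. If the data depend on one spatial coordinate, the bulk solution is smooth for all time.

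*Proof.* **Step 1: the transient.** Let $\|\cdot\|_s$ be the norm of $H^s(\mathbb T^3;\mathcal H)$, which is an algebra for $s\ge2$. The operator $L+\frac12k^2I\Delta$ generates contractions on these spaces. To see this, use the multiplier $v_z$ in Lemma 1: the new term contributes only $-\frac12k^2\langle|\nabla v(1)|^2\rangle$. This gives local existence of smooth solutions.

Let $r$ be the solution of section 3.1 with amplitude $a(y)$. By compactness of $\mathbb T^3$ and Lemma 2, $r-\rho$ decays exponentially and uniformly in $y$. So do its $y$-derivatives, which solve the linearized equation with decaying sources. The difference $d=u-rn_0$ satisfies

$$
d_t=[L+N_0'(rn_0)]d+Q(d)+\tfrac12k^2I\Delta u,\qquad d(0)=0,
$$

with $\|Q(d)\|_s\le C_s\|d\|_3\|d\|_s$ when $\|d\|_3\le1$.

With $r$ replaced by $\rho$, the propagator of the bracket is $e^{tL_\parallel}n_0n_0^T+e^{tL_\perp}(1-n_0n_0^T)$, which is bounded in every norm $\|\cdot\|_s$. The true propagator is also bounded, because $r-\rho$ is integrable in time.

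Suppose $\|d\|_3\le k$ on an initial subinterval of $[0,t_1]$, and let $M_s=\sup\|d\|_s$ there. Then $M_s\le C_st_1[kM_s+k^2(1+M_{s+2})]$, so

$$
M_s\le C_sk^{7/4}(1+M_{s+2}). \tag{3.9}
$$

For $|\alpha|=s$, the Moser inequality gives $\|\partial^\alpha N_0(u)\|_0\le C_0\|\partial^\alpha u\|_0+C_s\|u\|_{s-1}$, with $C_0$ independent of $s$. By induction $\|u\|_s\le C_s(1+t)^se^{C_0t}$, so $M_s\le C_sk^{-C_0K-1}$. A fixed number of iterations of (3.9) now gives $M_3\le Ck^{7/4}$, which improves the supposition. Taking $K=2/\gamma$, we obtain

$$
\|u(t_1)-\rho n_0\|_3\le Ck^{7/4}. \tag{3.10}
$$

**Step 2: energy and red-shift.** Put $u=\rho m$, so that

$$
2\rho^2m_{tz}+(\rho^2)'m_t=(f\rho^2m_z)_z+k^2\rho^2\Delta m-g\rho^4(|m|^2-1)m . \tag{3.11}
$$

Let $\mathfrak e$ be the integrand of (2.3) plus $\frac12k^2\rho^2|\nabla m|^2$. Set $\mathcal E=\langle\int\mathfrak e\,dz\rangle$ and $m_h=m|_{z=1}$. Multiplying (3.11) by $m_t$ and by $(1-z)m_t$ gives

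$$
\dot{\mathcal E}=-\rho_h^2\langle|\partial_tm_h|^2\rangle,\qquad
\frac d{dt}\Big\langle\int(1-z)\mathfrak e\Big\rangle+\frac12\Big\langle\int\rho^2|m_t|^2\Big\rangle\le\mathcal E . \tag{3.12}
$$

In particular $\mathcal E\le Ck^2$ for $t\ge t_1$.

Choose a cutoff $0\le\eta\le1$ that vanishes for $z<\frac14$ and equals one for $z>\frac12$. Let $Y=\langle\int\eta\rho^2|m_z|^2\rangle$, and multiply (3.11) by $\eta m_z$. The horizon terms are nonpositive. The derivative of $f$ contributes $-2z^3\eta\rho^2|m_z|^2$, where $z^3\ge1-f$. Apart from $-\eta(\rho^2)'m_t\cdot m_z$, every other term is at most $C\mathfrak e$. Hence

$$
\dot Y\le-Y+C_1\Big\langle\int\rho^2|m_t|^2\Big\rangle+C\mathcal E .
$$

By (3.12), $Z=Y+2C_1\langle\int(1-z)\mathfrak e\rangle$ obeys $\dot Z\le-Z+C\mathcal E$. With (3.10) this yields $\langle\int\rho^2|m_z|^2\rangle\le Ck^2$.

Let $\bar m=\int\rho^2m\,dz/\int\rho^2dz$. Hardy's inequality $\int z|m-m_h|^2\le C\int z^3|m_z|^2$ and the potential term in $\mathcal E$ give

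$$
\Big\langle\|u-\rho m_h\|^2+|\bar m-m_h|^2+(|m_h|-1)^2\Big\rangle\le Ck^2 . \tag{3.13}
$$

From now on, time integrals run from $\tau_1=Dk^2t_1$ to $\tau$. The energy identity, Jensen's inequality and (2.2) give

$$
\tfrac12\langle|\nabla\bar m|^2\rangle+\int\langle|\partial_\tau m_h|^2\rangle\le\tfrac12\langle|\nabla n(\tau_1)|^2\rangle+Ck . \tag{3.14}
$$

**Step 3: chiral currents.** For a smooth antisymmetric matrix $\Omega(\tau,y)$,

$$
2u_{tz}\cdot\Omega u=\partial_t(u_z\cdot\Omega u)+\partial_z(u_t\cdot\Omega u)-u_z\cdot\Omega_tu .
$$

Multiply (2.1) by $\Omega u$ and integrate. The potential terms and $(fu_z)_z$ drop out. The radial integral of $u_z\cdot\Omega u=\rho^2m_z\cdot\Omega m$ is $O(k)$ on average, by Step 2. Dividing by $k^2\int\rho^2$ and using (3.13), we find

$$
\int\big\langle\partial_\tau m_h\cdot\Omega m_h+\partial_i\bar m\cdot(\partial_i\Omega)\bar m\big\rangle=O(k). \tag{3.15}
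$$

**Step 4: relative energy.** Let $\delta=\bar m-n$, $w=\partial_\tau m_h-n_\tau$ and

$$
\mathcal R=\tfrac12\langle|\nabla\delta|^2\rangle+\int\langle|w|^2\rangle .
$$

Expand the squares, and use (3.14) and the energy identity of (3.7). The spatial cross term is $\langle m_h\cdot\Delta n\rangle+O(k)$. Writing it as its initial value plus the integral of its $\tau$-derivative gives

$$
\mathcal R\le-\int\big\langle\partial_\tau m_h\cdot(n_\tau+|\nabla n|^2n)+\partial_i\bar m\cdot\partial_in_\tau\big\rangle+Ck .
$$

Take $\Omega=n_\tau n^T-nn_\tau^T$, so that $\Omega n=n_\tau$, and add (3.15). Add also $\int\langle|\nabla n|^2m_h\cdot\partial_\tau m_h\rangle$, which is $O(k)$ by (3.13) after integrating by parts in $\tau$. By (3.13) and (3.14), replacing $m_h-n$ by $\delta$ costs another $O(k)$. With $S=\Omega+|\nabla n|^2$,

$$
\mathcal R\le\int\big\langle(n_\tau+w)\cdot S\delta+\partial_i(n+\delta)\cdot[(\partial_i\Omega)\delta-\Omega\,\partial_in]\big\rangle+Ck .
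$$

The term $\partial_in\cdot\Omega\,\partial_in$ vanishes. After one spatial integration by parts, the terms of first order sum to

$$
\big\langle\delta\cdot\Omega(\Delta n+|\nabla n|^2n-n_\tau)\big\rangle=0 .
$$

Only $w\cdot S\delta+\partial_i\delta\cdot(\partial_i\Omega)\delta$ remains. Also $\langle|\delta|^2\rangle\le C(k^2+\mathcal R)$, by (3.10), (3.13) and integration of $w$. Young's inequality gives $\mathcal R\le Ck+C\int\mathcal R$, so $\mathcal R\le Ck$. Together with (3.13), this is the bulk estimate in (3.8).

**Step 5: the condensate and global existence.** The error $e=u-\rho n$ is bounded in $H^1(\mathbb T^3\times(0,1))\subset L^4$. Hence

$$
\sup_z\langle|e|^3\rangle\le3\|e\|_{L^4}^2\|e_z\|_{L^2}\le Ck^{1/2}.
$$

Its average solves $\langle e\rangle_t=L\langle e\rangle+F$, with $F=\langle N_0(u)-N_0(\rho n)-\rho n_t\rangle$, so $\sup_z|F_z|\le Ck^{1/2}$. After averaging in time, all time derivatives fall on the window. Lemma 1(3) then gives the second estimate in (3.8).

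With one spatial coordinate, the $H^1$ bound from Step 2 controls $\sup_y\int|u|^4dz$. It follows that $\|N_0(u)\|_1\le C\|u\|_1$. The algebra norm $\|u\|_1$ therefore cannot blow up, and smoothness persists. ∎

The $k^2t$ scaling thus survives mode mixing, but the scaling function depends on the shape of the initial wave. The helical solution of (3.7) gives back the function in (1.1). For a single isospin direction, $n=(\cos\vartheta,0,0,\sin\vartheta)$, the flow reduces to $\vartheta_\tau=\Delta\vartheta$.

In particular, consider the real standing wave $\chi=\sigma_{\rm ini}z^3$, $\pi^3=\pi_{\rm ini}z^3\cos kx$. It starts from $\vartheta=\arctan(\tan\theta_0\cos y)$, and so

$$
\frac{\bar\sigma}{\sigma_{\rm eq}}\to\langle\cos\vartheta\rangle,\qquad
\vartheta=2\sum_{j\ge0}\frac{(-1)^j}{2j+1}\tan^{2j+1}\!\Big(\frac{\theta_0}2\Big)\,e^{-(2j+1)^2Dk^2t}\cos(2j+1)y .
$$

This contains all the harmonics omitted in [6]. The pure phase wave $\vartheta(0)=\theta_0\cos y$ gives instead $\bar\sigma/\sigma_{\rm eq}\to J_0(\theta_0e^{-Dk^2t})$, with $J_0$ the Bessel function.

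### 3.3 Restoring the axial gauge field

The equations of [6], like (2.1), omit the conserved axial charge, which makes pions propagate [18]. We include it for a single isospin direction. This subsection is a leading-order gradient expansion, and we do not claim a rigorous error bound for it.

The fields $\Psi=\chi+i\pi^3=|\Psi|e^{i\vartheta}$ and $A^3$ form an Abelian Higgs model. The phase enters only through $B=A^3-d\vartheta$, which is $O(k)$ even when $\vartheta$ is of order one. Hence $|\Psi|=\chi_{\rm eq}+O(k^2)$. Nonlinear terms shift frequencies by $O(k^3)$, which is negligible for $t\sim k^{-2}$. The linear theory of [10] therefore applies to the phase at finite amplitude.

To write it in this background, let $h=e^{-\Phi}/(g_5^2z)$, with $g_5$ the gauge coupling, and solve

$$
(h\alpha')'=\rho^2\alpha/f,\qquad (hf\beta')'=\rho^2\beta,
$$

with $\alpha(0)=\beta(0)=1$, $\alpha(z_h)=0$ and $\beta$ regular at $z_h$. At leading order $B_t=-\alpha\vartheta_t$ and $B_x=-\beta\vartheta_x$, where $\vartheta$ is now the boundary phase.

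Let $\kappa_0$ and $\kappa_h$ be the boundary and horizon values of $-h\alpha'$, and let $c_\pi^2=-(h\beta')(0)/\kappa_0$. The energy density is $\frac12\kappa_0(\vartheta_t^2+c_\pi^2\vartheta_x^2)$. At the horizon, $F_{tx}=-\beta\vartheta_{tx}$, and the radial Maxwell equation gives $\rho_h^2B_t=-\kappa_h\vartheta_{tt}$. Equating the energy loss to the horizon flux $hF_{tx}^2+\rho_h^2B_t^2$ gives

$$
\omega=\pm c_\pi k-\tfrac i2D_\pi k^2,\qquad
D_\pi=\frac1{\kappa_0}\Big[(h\beta^2)(z_h)+\frac{c_\pi^2\kappa_h^2}{\rho_h^2}\Big],
$$

in agreement with eq. (3.28) of [10].

Take the phase wave $\theta_0\cos kx$ with zero initial charge. The transient generates only an $O(k^2)$ charge density, so the wave starts at rest at leading order. Averaging $\cos\vartheta$ over space gives

$$
\frac{\bar\sigma}{\sigma_{\rm eq}}\simeq J_0\big(\theta_0e^{-D_\pi k^2t/2}\cos c_\pi kt\big).
$$

The instantaneous condensate now depends on $kt$ as well as $k^2t$. By Neumann's integral, its average over one oscillation is $J_0^2(\frac12\theta_0e^{-D_\pi k^2t/2})$, which is again a function of $k^2t$ alone.

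## 4 Conclusion and discussion

We have derived the non-critical prethermalization of [6] from the bulk equations. The horizon first relaxes the radial profile, on a time scale independent of $k$, and leaves the chiral orientation unchanged. The orientation then diffuses on the time scale $(Dk^2)^{-1}$. Theorem 1 describes both stages in one formula, and Theorem 2 extends the picture to inhomogeneous quenches.

The conjectured divergence of the relaxation time is correct. The state reached at $k=0$, however, is $\rho(\cos\theta_0,\sin\theta_0)$, which by (2.3) is an exact equilibrium state. At small $k$ the whole scaling regime of the single-mode equations lies within $O(k^2)$ of such states. The observed collapse is therefore Goldstone diffusion in local equilibrium. This does not exclude non-thermal fixed points for turbulent or defect-dominated initial states [3].

The theorems concern the scalar sector at fixed $T<T_c$, and their constants are not uniform as $T\to T_c$. For data depending on two or three coordinates, Theorem 2 holds while the bulk solution stays smooth; we have not proved global smoothness there. Extending the estimates to the full non-Abelian gauge sector would allow a direct comparison with quenches in Model G [19].

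## References

[1] J. Berges, S. Borsányi and C. Wetterich, Phys. Rev. Lett. 93 (2004) 142002.

[2] J. Berges, *Nonthermal fixed points: Universal dynamics far from equilibrium*, arXiv:2611.37148.

[3] C. Ewerz, T. Gasenzer, M. Karl and A. Samberg, *Non-thermal fixed point in a holographic superfluid*, arXiv:1410.3472.

[4] A. Karch, E. Katz, D. T. Son and M. A. Stephanov, Phys. Rev. D 74 (2006) 015005; Z. Fang, Y.-L. Wu and L. Zhang, Phys. Lett. B 762 (2016) 86.

[5] X. Cao, J. Chao, H. Liu and D. Li, *Thermalization and prethermalization in the soft-wall AdS/QCD model*, arXiv:2204.11604.

[6] P. Zheng, Y. Chen, D. Li, M. Huang and Y. Liu, *Non-equilibrium dynamics of Goldstone excitation from holography*, arXiv:2412.11746.

[7] H. Tang, J.-j. Jiang and D. Li, *Long-lived linear slow roll near critical and spinodal points in soft-wall AdS/QCD*, arXiv:2611.23884.

[8] M. Flory, S. Grieninger and S. Morales-Tejera, *Critical and near-critical relaxation of holographic superfluids*, arXiv:2209.09251.

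[9] A. Donos, D. Martin, C. Pantelidou and V. Ziogas, *Hydrodynamics of broken global symmetries in the bulk*, arXiv:1905.00398.

[10] A. Donos, P. Kailidis and C. Pantelidou, *Dissipation in holographic superfluids*, arXiv:2107.03680.

[11] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. 62 (2009) 859.

[12] L. Lassoued and P. Mironescu, J. Anal. Math. 77 (1999) 1.

[13] Y. Chen, Math. Z. 201 (1989) 69.

[14] G. Di Fratta, M. Innerberger and D. Praetorius, Nonlinear Anal. Real World Appl. 55 (2020) 103122.

[15] N. Jiang, Y.-L. Luo, S. Tang and A. Zarnescu, *A scaling limit from the wave map to the heat flow into $\mathbb S^2$*, arXiv:1801.01256.

[16] A. A. Anselm, Phys. Lett. B 217 (1989) 169.

[17] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer (2000), sections IV.2 and V.3.

[18] X. Cao, M. Baggioli, H. Liu and D. Li, *Pion dynamics in a soft-wall AdS-QCD model*, arXiv:2210.09088.

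[19] A. Florio, E. Grossi, A. Mazeliauskas, A. Soloviev and D. Teaney, *Quenching through the QCD chiral phase transition*, arXiv:2504.03514.
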